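# Limits of F-pure thresholds without vanishing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatt, Hernández, Miller and Mustață proved that the limits of $F$-pure thresholds in dimension $n$, as the characteristic tends to infinity, are exactly the log canonical thresholds in dimension $n$. We give a short proof, which includes a new proof of the underlying comparison between test ideals and multiplier ideals. It uses no Kodaira-type or Serre vanishing theorem, no logarithmic forms and no ultraproducts.

## 1. Introduction

Fix $n\ge1$. Let $\mathcal L_n$ be the set of log canonical thresholds of proper ideals on smooth irreducible $n$-dimensional varieties over fields of characteristic zero. Let $\mathcal F_n(p)$ be the set of $F$-pure thresholds of proper ideals on such varieties over perfect fields of characteristic $p$. The zero ideal has threshold $0$.

**Theorem A** ([BHMM, Theorem 1.1]). *The set of limit points of all sequences $(c_p)$, with $c_p\in\mathcal F_n(p)$ for every prime $p$, is $\mathcal L_n$.*

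The difficulty lies in comparing test ideals $\tau$ with multiplier ideals $\mathcal J$. Write $x=(x_1,\dots,x_n)$. Let $A$ be a domain of characteristic zero, finitely generated over $\mathbb Z$, with fraction field $K$. A *specialization* is a homomorphism $s:A\to L$ to a field of positive characteristic. A statement holds for *general* $s$ if there is a nonzero $u\in A$ such that it holds whenever $s(u)\ne0$. An ideal $\mathfrak a\subset A[x]$ generates ideals $\mathfrak a_K\subset K[x]$ and $\mathfrak a_s\subset L[x]$.

**Theorem B.** *Let $\lambda\ge0$ be real. Let $\mathfrak a\neq0$ and $\mathfrak j$ be ideals of $A[x]$ with $\mathfrak j_K=\mathcal J(\mathfrak a_K^\lambda)$. Then $\tau(\mathfrak a_s^\lambda)=\mathfrak j_s$ for general $s$.*

### Previous proofs

For closed points of $\operatorname{Spec}A$, Theorem B is a case of the theorem of Hara and Yoshida [HY]. Their proof uses the method of Hara [Ha] and Mehta–Srinivas [MS]. One perturbs a $\mathbb Q$-divisor on a log resolution to make it ample, and applies the Cartier isomorphism to a twisted logarithmic de Rham complex. The resulting obstructions are killed by Serre vanishing and by a logarithmic Akizuki–Nakano theorem for $\mathbb Q$-divisors. The latter rests on the decomposition theorem of Deligne and Illusie [DI].

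The proof in [BHMM], the simplest I know of, streamlines this method and runs it over an ultraproduct of fields. This requires transferring schemes, sheaves and cohomology to that setting, and proving a uniform form of Serre vanishing. The method of [HY] also gives the quantitative comparison of Mustață and Zhang [MZ]. Twisted logarithmic Cartier operators and Serre vanishing remain the tools in the recent extension of [Ha, MS] by Kawakami and Witaszek [KW].

### What is new

The statements are known. The contribution is the proof of the hard inclusion $\mathfrak j_s\subset\tau(\mathfrak a_s^\lambda)$. Put
$$dx=dx_1\wedge\dots\wedge dx_n,\qquad x^{p-1}=(x_1\cdots x_n)^{p-1}.$$
Bertini's theorem lets us replace $\mathfrak a^\lambda$ by a power $f^t$ of one polynomial. For $g\in\mathcal J(f^t)$ we then make two observations on a log resolution $Y$.

1. The form $g^px^{p-1}dx$ is cohomologous to an explicit Čech–de Rham cocycle divisible by $f^{\lfloor tp\rfloor}$.
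2. The obstructions to turning this cocycle into a global form need not vanish. They lie in the groups $H^j(Y,\Omega^{n-j})$ with $j>0$, which are killed by a power of $f$ independent of $p$. Removing them therefore costs only a bounded number of factors of $f$.

The cocycle is the one Deligne and Illusie construct in the proof of [DI, Théorème 2.1]. We construct it here and quote no theorem from [DI], [Ha], [MS], [HY] or [BHMM]. Thus one computation, which earlier proofs already needed inside their vanishing theorem, replaces the whole method described above.

To deduce Theorem A, we truncate ideals as in [BHMM] and use Kollár's Noetherian substitute for ultraproducts [Ko]. Section 5 recovers the ultraproduct comparison theorem of [BHMM] as well.

## 2. Background

We use Hironaka's resolution theorem, Bertini's theorem, generic freeness, finiteness of coherent cohomology under projective maps, and the following standard material. Throughout, $\mathfrak m=(x_1,\dots,x_n)$ and $q=p^e$ with $e\ge1$.

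**Characteristic zero** [La, Chapter 9]. A nonzero ideal $\mathfrak a\subset K[x]$ has a log resolution $Y\to\mathbb A^n_K$. This is a projective morphism, an isomorphism outside $V(\mathfrak a)$, with $Y$ smooth and irreducible and $\mathfrak a\mathcal O_Y=\mathcal O_Y(-Z)$, where $Z$ has simple normal crossing support. Then
$$\mathcal J(\mathfrak a^\lambda)\,dx=H^0\bigl(Y,\Omega^n_Y(-\lfloor\lambda Z\rfloor)\bigr),\qquad \operatorname{lct}_0(\mathfrak a)=\min\{\lambda:\mathcal J(\mathfrak a^\lambda)\subset\mathfrak m\}.$$
Both are compatible with field extension.

Like [BHMM], we use two facts from [dFM, Theorem 1.3 and §§2–3]. They concern characteristic zero alone and enter only in Section 4.

* **(L1)** $\mathcal L_n$ is closed in $\mathbb R$.
* **(L2)** Every element of $\mathcal L_n$ equals $\operatorname{lct}_0(\mathfrak a)$ for an ideal $\mathfrak a\subset\mathfrak m\subset k[x]$, where $k$ is a field of characteristic zero.

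**Characteristic $p$** [BMS, §2]. For $\mathfrak b\subset L[x]$, the test ideal $\tau(\mathfrak b^\lambda)$ is the smallest ideal $I$ such that $\mathfrak b^{\lceil\lambda q\rceil}\subset I^{[q]}$ for all $q$. Here $I^{[q]}$ is generated by the $q$-th powers of elements of $I$. One sets
$$\operatorname{fpt}_0(\mathfrak b)=\min\{\lambda:\tau(\mathfrak b^\lambda)\subset\mathfrak m\}.$$
On a smooth variety over a perfect field, the threshold of a proper ideal $\mathfrak b$ equals its local threshold at some closed point $w\in V(\mathfrak b)$. Local thresholds satisfy
$$\operatorname{fpt}_w(\mathfrak b)=\lim_{q\to\infty}\frac{\nu_{\mathfrak b}(q)}q,\qquad \nu_{\mathfrak b}(q)=\max\{i:\mathfrak b^i\not\subset\mathfrak m_w^{[q]}\}.\tag{1}$$

**The Cartier operator on top forms** [BK, §1.3]. Let $L$ be algebraically closed. There is an additive operator $T$ on the $n$-forms of $L(x)$ with
$$T(h^p\omega)=h\,T(\omega),\qquad T(d\beta)=0,\qquad T(x^{p-1}dx)=dx.$$
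It preserves regular forms on every smooth variety with function field $L(x)$.

Write a polynomial as $h=\sum h_a^qx^a$, with $a\in\{0,\dots,q-1\}^n$. Then $h_a\,dx=T^e(x^{q-1-a}h\,dx)$. Hence an ideal $\mathfrak c$ lies in $I^{[q]}$ exactly when $T^e(\mathfrak c\,dx)\subset I\,dx$, and so
$$\tau(\mathfrak b^\lambda)\,dx=\sum_{e\ge1}T^e\bigl(\mathfrak b^{\lceil\lambda p^e\rceil}dx\bigr).\tag{2}$$

## 3. Proof of Theorem B

We may invert finitely many nonzero elements of $A$, and in particular exclude finitely many primes. We may also assume $L$ algebraically closed. Indeed, the inclusions that characterize $\tau$ can be checked after the faithfully flat extension $L[x]\subset\overline L[x]$.

### Step 1. Spreading out a resolution

Take a log resolution $Y_K$ of $\mathfrak a_K$, with divisor $Z$. Fix an integer $r>\lambda$. Let $f\in\mathfrak a^r$ be a product of $r$ general $\mathbb Z$-linear combinations of generators of $\mathfrak a$.

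These generators generate $\mathcal O(-Z)$. By Bertini's theorem, the divisor of $f$ on $Y_K$ therefore has simple normal crossing support and equals $rZ+H$, where $H$ is reduced and shares no component with $Z$. Since $\lambda/r<1$, we can fix $t>\lambda/r$ such that
$$G:=\lfloor\lambda Z\rfloor=\lfloor t\operatorname{div}f\rfloor.$$

Cover $Y_K$ by finitely many affine charts $U_\alpha$ with étale coordinates $y_{\alpha1},\dots,y_{\alpha n}$. Choose them so that each component of $\operatorname{div}f$ meeting the chart is cut out by one coordinate, and the other coordinates are units. (Take local parameters adapted to the divisor, add $1$ to the unused ones, and shrink.) Then:

* **(a)** On $U_\alpha$, $f$ is a unit times a monomial $\prod_i y_{\alpha i}^{a_i}$, and $G$ is defined by $\prod_i y_{\alpha i}^{\lfloor ta_i\rfloor}$.
* **(b)** On $U_\alpha\cap U_\gamma$, each $y_{\gamma i}$ is a unit, or a unit times some $y_{\alpha j}$.

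After localizing $A$, these data are defined over $A$, with the same properties. We obtain a projective morphism $Y_A\to\mathbb A^n_A$ that is an isomorphism over $\{f\ne0\}$, with charts étale over $\mathbb A^n_A$ through their coordinates. We may further assume that $A$ is smooth over $\mathbb Z$, that some coefficient of $f$ is a unit, and that $H^0(Y_A,\Omega^n(-G))=\mathfrak j\,dx$. Differential forms are always relative to the base ring.

For $j>0$, the finite $A[x]$-modules $H^j(Y_A,\Omega^i)$ vanish after inverting $f$, because $\{f\neq0\}$ is affine. So a single power $f^b$ kills them all.

By generic freeness, we may assume that all cohomology modules of the sheaves $\Omega^i$ and $\Omega^n(-G)$ are free over $A$. Their Čech complexes are then bounded complexes of flat $A$-modules with flat cohomology. Their cohomology therefore commutes with base change.

Now fix $s:A\to L$, put $Y=Y_A\otimes_AL$, and keep the names $f$, $G$, $U_\alpha$. By (a), the open set $\{f\neq0\}$ is dense in $Y$. Thus $Y$ is smooth and irreducible, and $Y\to\mathbb A^n_L$ is projective and birational. We have
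$$H^0(Y,\Omega^n(-G))=\mathfrak j_s\,dx,\qquad f^bH^j(Y,\Omega^i)=0\quad(j>0),\tag{3}$$
with $b$ independent of $s$. Put
$$N=\lfloor tp\rfloor-n(b+1),\qquad p=\operatorname{char}L.$$
Since $rt>\lambda$, after excluding finitely many primes we have $p>n$ and $rN\ge\lambda p$.

### Step 2. The easy inclusion

This step is standard. Let $\omega\in\mathfrak a_s^{\lceil\lambda q\rceil}dx$, and let $z$ be a local equation of $G$. Since $\lceil\lambda q\rceil Z\ge qG$, locally on $Y$ we have $\omega=z^q\omega'$ with $\omega'$ regular. Thus $T^e\omega=z\,T^e\omega'$ is a section of $\Omega^n(-G)$. By (2) and (3), $\tau(\mathfrak a_s^\lambda)\subset\mathfrak j_s$.

For the reverse inclusion, fix $g\in\mathfrak j_s$.

### Step 3. A cocycle divisible by $f^{\lfloor tp\rfloor}$

Order the charts. For $V\subset Y$ open, let $\mathcal C(V)$ be the Čech–de Rham complex
$$\mathcal C^k(V)=\bigoplus_{i+j=k}\ \prod_{\alpha_0<\dots<\alpha_j}\Omega^i(V\cap U_{\alpha_0}\cap\dots\cap U_{\alpha_j}).$$
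Its differential is $D=\delta+(-1)^jd$, where $\delta$ is the Čech differential. It is an associative differential graded algebra under the usual cup product
$$(uv)_{\alpha_0\dots\alpha_{j+j'}}=(-1)^{ij'}u_{\alpha_0\dots\alpha_j}\wedge v_{\alpha_j\dots\alpha_{j+j'}},$$
where $u$ consists of $i$-forms. The product is $\mathcal O(V)$-bilinear, and $D$ commutes with multiplication by $p$-th powers of functions. The de Rham algebra of $V$ is a subalgebra, in Čech degree $0$.

**Lemma 1.** *In $\mathcal C(Y)$, the form $g^px^{p-1}dx$ is cohomologous to a cocycle in $f^{\lfloor tp\rfloor}\mathcal C^n(Y)$.*

*Proof.* Let $W=W_2(L)$ be the ring of Witt vectors of length two. Since $A$ is smooth over $\mathbb Z$, the map $s$ lifts to $A\to W$. Put $\widetilde Y=Y_A\otimes_AW$. It has the same underlying space as $Y$, and multiplication by $p$ identifies $\Omega^i_Y$ with $p\,\Omega^i_{\widetilde Y}$.

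As the coordinates are étale, Frobenius has a unique lift $\phi_\alpha$ to $\mathcal O_{\widetilde Y}|_{U_\alpha}$ that extends the Frobenius of $W$ and sends each $y_{\alpha i}$ to $y_{\alpha i}^p$. For $h\in\mathcal O_{\widetilde Y}(V)$, write
$$\phi_\alpha(h)=h^p+p\,\eta_\alpha(h).$$
This defines a cochain $\eta(h)=(\eta_\alpha(h))_\alpha\in\mathcal C^0(V)$. Consider the cocycle
$$\theta(h)=h^{p-1}dh+D\eta(h)\in\mathcal C^1(V).\tag{4}$$

Its components are $\frac1p\,d\phi_\alpha(h)$ and $\frac1p(\phi_\beta(h)-\phi_\alpha(h))$. The $\phi_\alpha$ are ring homomorphisms that preserve $W$ and agree on it. Hence $\theta$ is additive, kills $W$, and satisfies
$$\theta(hh')=h^p\theta(h')+h'^p\theta(h).$$
In other words, $\theta$ is a $W$-derivation, where functions act on $\mathcal C^1(V)$ through their $p$-th powers. On a chart $V=U_\gamma$, with coordinates $y_i=y_{\gamma i}$, the chain rule gives
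$$\theta(x_k)=\sum_i\Bigl(\frac{\partial x_k}{\partial y_i}\Bigr)^p\theta(y_i).\tag{5}$$

For a unit $u$ we have $\eta_\alpha(u\,y_{\alpha j})=\eta_\alpha(u)\,y_{\alpha j}^p$. By (b), every $\eta_\alpha(y_i)$ is therefore divisible by $y_i^p$. Since $D$ commutes with $y_i^p$, formula (4) gives
$$\theta(y_i)\in y_i^{p-1}\,\mathcal C^1(U_\gamma).\tag{6}$$

For cochains $v_1,\dots,v_n$ of degree one, put
$$\operatorname{Alt}(v_1,\dots,v_n)=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(n)}.$$
This is defined because $p>n$. It is alternating, and multilinear over functions. Let
$$\Theta=\operatorname{Alt}\bigl(\theta(x_1),\dots,\theta(x_n)\bigr)\in\mathcal C^n(Y).$$
By (4), each $\theta(x_k)$ is cohomologous to $x_k^{p-1}dx_k$. So $\Theta$ is a cocycle cohomologous to $x^{p-1}dx$, and $g^p\Theta$ is a cocycle cohomologous to $g^px^{p-1}dx$.

It remains to check divisibility. Each component of $g^p\Theta$ is a form on a subset of some chart, so it suffices to work in $\mathcal C(U_\gamma)$. Write $dx=J\,dy$ there. By (5) and (6),
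$$g^p\Theta=(gJ)^p\operatorname{Alt}\bigl(\theta(y_1),\dots,\theta(y_n)\bigr)\ \in\ (gJ)^p(y_1\cdots y_n)^{p-1}\,\mathcal C^n(U_\gamma).$$
By (3) and (a), $gJ$ is divisible by $\prod y_i^{\lfloor ta_i\rfloor}$. Finally, $p(\lfloor ta_i\rfloor+1)>pta_i\ge\lfloor tp\rfloor a_i$, so
$$p\lfloor ta_i\rfloor+p-1\ \ge\ \lfloor tp\rfloor a_i.$$
Hence $f^{\lfloor tp\rfloor}$ divides $g^p\Theta$. ∎

### Step 4. From the cocycle to a polynomial form

**Lemma 2.** *Every cocycle in $f^{N+n(b+1)}\mathcal C^n(Y)$ is cohomologous to a form $f^Nh\,dx$ with $h\in L[x]$.*

*Proof.* Suppose that $\zeta\in f^M\mathcal C^n(Y)$ is a cocycle concentrated in Čech degrees at most $j$, where $j\ge1$ and $M>b$. Write its component of Čech degree $j$ as $f^Mw$. From $D\zeta=0$ we get $f^M\delta w=0$, and so $\delta w=0$. By (3), $f^bw=\delta v$ for a Čech $(j-1)$-cochain $v$ of $(n-j)$-forms. The cocycle
$$\zeta-D(f^{M-b}v)$$
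is concentrated in Čech degrees at most $j-1$. By the Leibniz rule it is divisible by $f^{M-b-1}$.

Apply this for $j=n,n-1,\dots,1$. The result is a cocycle of Čech degree $0$ divisible by $f^N$. It thus equals $f^N\omega$ for a global regular $n$-form $\omega$ on $Y$. The proper birational map $Y\to\mathbb A^n_L$ is an isomorphism outside a subset of $\mathbb A^n_L$ of codimension at least two. Hence $\omega=h\,dx$ with $h\in L[x]$. ∎

By the two lemmas, $f^Nh\,dx-g^px^{p-1}dx$ is a $D$-coboundary for some $h\in L[x]$. Taking Čech degree $0$ shows that this form is exact on each chart. Therefore
$$T(f^Nh\,dx)=T(g^px^{p-1}dx)=g\,dx.$$
Since $f^N\in\mathfrak a_s^{rN}\subset\mathfrak a_s^{\lceil\lambda p\rceil}$, formula (2) gives $g\in\tau(\mathfrak a_s^\lambda)$. This proves Theorem B. ∎

## 4. Proof of Theorem A

Call a sequence of specializations $s_m:A\to L_m$ *generic* if each nonzero element of $A$ is killed by only finitely many $s_m$. This forces $\operatorname{char}L_m\to\infty$. For a generic sequence and a nonzero ideal $\mathfrak a\subset\mathfrak m\subset A[x]$, we have
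$$\lim_{m\to\infty}\operatorname{fpt}_0(\mathfrak a_{s_m})=\operatorname{lct}_0(\mathfrak a_K).\tag{7}$$
To see this, fix $\lambda\ge0$ and take $\mathfrak j$ as in Theorem B. Looking at constant terms shows that, for large $m$, we have $\mathfrak j_{s_m}\subset\mathfrak m$ exactly when $\mathfrak j_K\subset\mathfrak m$. By Theorem B, for large $m$ we thus have $\operatorname{fpt}_0(\mathfrak a_{s_m})\le\lambda$ exactly when $\operatorname{lct}_0(\mathfrak a_K)\le\lambda$. As $\lambda$ is arbitrary, (7) follows.

**Every $c\in\mathcal L_n$ is a limit point.** For $c=0$, use the zero ideal. Otherwise, by (L2), $c=\operatorname{lct}_0(\mathfrak a_K)$ for some $A$ and some nonzero $\mathfrak a\subset\mathfrak m\subset A[x]$. Enumerate the nonzero elements $u_1,u_2,\dots$ of $A$. Let $s_m$ be the map to the residue field of a maximal ideal of $A[1/(u_1\cdots u_m)]$. These fields are finite and the sequence is generic, so (7) applies. Each $\operatorname{fpt}_0(\mathfrak a_{s_m})$ is the threshold on an open neighbourhood of the origin, and so lies in $\mathcal F_n(\operatorname{char}L_m)$.

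**Every limit point $c$ lies in $\mathcal L_n$.** Write $c=\lim\operatorname{fpt}_{w_m}(\mathfrak b_m)$, where $w_m$ is a closed point of a smooth $n$-dimensional variety over a perfect field of characteristic $p_m\to\infty$. The completed local ring at $w_m$ is $L_m[[x]]$, with $L_m$ perfect, and (1) can be computed in it.

Fix $\ell\ge1$. The ideal $\mathfrak b_m+\mathfrak m^\ell$ of $L_m[[x]]$ is extended from an ideal $\mathfrak a_m\subset L_m[x]$ with $\mathfrak m^\ell\subset\mathfrak a_m\subset\mathfrak m$. Since $\mathfrak m^{nq}\subset\mathfrak m^{[q]}$, expanding the powers of $\mathfrak b_m+\mathfrak m^\ell$ gives
$$\nu_{\mathfrak b_m}(q)\le\nu_{\mathfrak a_m}(q)\le\nu_{\mathfrak b_m}(q)+nq/\ell.$$
By (1),
$$\bigl|\operatorname{fpt}_0(\mathfrak a_m)-\operatorname{fpt}_{w_m}(\mathfrak b_m)\bigr|\le n/\ell.\tag{8}$$

Let $\rho$ be the number of monomials of degree less than $\ell$. Each $\mathfrak a_m$ is generated by $\mathfrak m^\ell$ and $\rho$ polynomials of degree less than $\ell$ without constant term. Treat their coefficients as indeterminates. This gives a polynomial ring $P$ over $\mathbb Z$ in finitely many variables, an ideal $\mathfrak a\subset P[x]$ with $\mathfrak m^\ell\subset\mathfrak a\subset\mathfrak m$, and maps $s_m:P\to L_m$ with $\mathfrak a_{s_m}=\mathfrak a_m$.

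As $P$ is Noetherian, there is an ideal $I$ maximal among those killed by infinitely many $s_m$. Pass to the subsequence that kills $I$, and put $A=P/I$. By maximality, each nonzero element of $A$ is killed by only finitely many $s_m$. It follows that $A$ is a domain. It has characteristic zero because $p_m\to\infty$.

The sequence is now generic, so (7) and (8) give
$$|c-\operatorname{lct}_0(\mathfrak a_K)|\le n/\ell.$$
Here $\operatorname{lct}_0(\mathfrak a_K)\in\mathcal L_n$ and $\ell$ is arbitrary. By (L1), $c\in\mathcal L_n$. ∎

## 5. The ultraproduct comparison

Theorem B also gives the other principal result of [BHMM]. Let $L_m$ be fields whose positive characteristics tend to infinity. Fix a nonprincipal ultrafilter, denote ultraproducts by brackets, and put $k=[L_m]$. For an ideal $I\subset k[x]$, let $I_{\rm int}$ be its extension to $[L_m[x]]$.

**Corollary** ([BHMM, Theorem 4.1]). *If $\mathfrak b\subset k[x]$ is nonzero and $\mathfrak b_{\rm int}=[\mathfrak b_m]$, then $\mathcal J(\mathfrak b^\lambda)_{\rm int}=[\tau(\mathfrak b_m^\lambda)]$ for every $\lambda\ge0$.*

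*Proof.* Write $\mathfrak b=\mathfrak a\,k[x]$, with $\mathfrak a\subset A[x]$ and $A\subset k$ finitely generated over $\mathbb Z$. Take $\mathfrak j$ as in Theorem B, so that $\mathcal J(\mathfrak b^\lambda)=\mathfrak j\,k[x]$.

Since $A$ is finitely presented, representatives of its generators define homomorphisms $s_m:A\to L_m$ for almost all $m$, with $u=[s_m(u)]$ for all $u\in A$. For every ideal $I\subset A[x]$, finite generation gives $(I\,k[x])_{\rm int}=[I_{s_m}]$. In particular, $\mathfrak b_m=\mathfrak a_{s_m}$ for almost all $m$.

Each nonzero $u\in A$ has $s_m(u)\ne0$ for almost all $m$. So Theorem B gives $\tau(\mathfrak b_m^\lambda)=\mathfrak j_{s_m}$ for almost all $m$, which is the assertion. ∎
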